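# The Self-Adjointness of the Boundary Value Problem for a Quantum Stochastic Differential Equation Is Governed by a Riccati Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Chebotarev's symmetric boundary value problem in the Fock space for unbounded noncommuting coefficients and noise of arbitrary multiplicity. Its closure generates the quantum stochastic evolution for every admissible isometric scattering coefficient if and only if the inequality $\mathcal L(C)\ge C^2$, where $\mathcal L$ is the Lindblad generator, has no nonzero nonnegative solution. This is strictly stronger than the absence of explosion: there are polynomially bounded coefficients for which the stochastic equation has a unitary solution, while the boundary value problem has deficiency indices $(\infty,\infty)$. For bounded coupling operators we find the critical regularity exponent. If summability over the particle number is replaced by the convergence of the boundary values to zero, essential self-adjointness becomes equivalent to unitarity, and no rate of convergence can be prescribed.

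**Key words:** quantum stochastic differential equation, boundary value problem in the Fock space, essential self-adjointness, Riccati inequality, conservativity, Lindblad generator.

## §1. Introduction

An open quantum system and its environment are described together by the Hudson–Parthasarathy equation [1]
$$
du=u\,\{-G\,dt+L\,dA^+-L^*W\,dA+(W-I)\,dA^\circ\},\qquad u(0)=I,\qquad G=iH+\tfrac12L^*L, \tag{1.1}
$$
where $A^+,A,A^\circ$ are the creation, annihilation, and number processes. Averaging over the vacuum leads to the Markov evolution equation with generator
$$
\mathcal L(C)=L^*CL-G^*C-CG .
$$
For unbounded coefficients the solution of (1.1) may lose norm. Under the usual domain assumptions, this happens exactly when the Markov equation explodes, that is, when $\mathcal L(X)=X$ has a nonzero *bounded* nonnegative solution [2–4].

Let $J_t$ be the free evolution of the environment. For commuting coefficients, Chebotarev [5, Theorem 4.1] identified the generator of $U_t=u(t)J_t$ with the symmetric boundary value problem
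$$
i\widehat H\Psi=-\partial\Psi-G\Psi-L^*Wa_-\Psi,\qquad a_+\Psi=Wa_-\Psi+L\Psi \tag{1.2}
$$
on a Sobolev domain; here $a_\pm\Psi$ are the one-sided boundary values at the origin. Gregoratti [6] proved that this problem is essentially self-adjoint for bounded noncommuting coefficients, a result used in the approximation theorem of [7]. Unbounded noncommuting coefficients were considered by Chebotarev [8] and by Quezada Batalla and González-Gaxiola [9]. In particular, [8] gives sufficient conditions for essential self-adjointness that are closely related to the nonexplosion of the Markov equation and of its time reversal. It is natural to expect that nonexplosion is the exact condition.

We show that this expectation is false and find the condition on $\mathcal L$ that replaces it. We assume only that each term of (1.2) lies in its natural space. The main result, Theorem 5.1, states that the closure of (1.2) generates the evolution for every admissible isometric $W$ if and only if
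$$
C\ge0,\quad \mathcal L(C)\ge C^2\quad\Longrightarrow\quad C=0, \tag{1.3}
$$
where $C$ may be *unbounded*. If $W$ is unitary and (1.3) also holds for the reversed coefficients, then $\widehat H$ is essentially self-adjoint. This contains the theorems of [5] and [6].

It also gives essential self-adjointness for an arbitrary self-adjoint $H$ and a bounded $L$ that maps $\operatorname{dom}|H|^\theta$ into $\operatorname{dom}|H|^{1/2}$ for some $\theta<1$ (Theorem 6.1). The exponent is sharp: for $\theta=1$ the deficiency indices can be $(\infty,\infty)$ although $u$ is unitary, and for $\theta>1$ the domain can be zero. Essential self-adjointness can fail without explosion even for coefficients of polynomial growth (Theorem 7.1). The equivalence with unitarity is restored on a larger domain (Theorem 4.1). We do not obtain a criterion for a single fixed $W$ on the Sobolev domain, but we show that none can be stated in terms of $\mathcal L$ alone.

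The inequality in (1.3) is derived by the dynamic programming argument of linear-quadratic control [10]. A commutative analog of the gap between the linear and the quadratic condition is known for superprocesses, whose compact support property is governed by a semilinear equation [11]. The mechanism is already visible in the following example.

## §2. A birth process with a hidden a priori estimate

Let $Le_q=e_{q+1}$ and $He_q=\nu_qe_q$ in $\ell_2(\mathbb Z)$, where $\nu_q=\exp(2^q)$, and let $W=I$. The system climbs the levels at unit rate and emits one quantum at each step, so there is no explosion.

Take a vector $\Psi$ in the Sobolev domain that has no incoming quanta and whose $N$-particle component $\Psi_N$ lies on the level $N$. Write $S=i\widehat H$. The boundary value of $\Psi_N$ is $L\Psi_{N-1}$, and integration by parts gives
$$
2\operatorname{Re}(\Psi_N,(S\Psi)_N)=\|\Psi_{N-1}\|^2-\|\Psi_N\|^2,\qquad \Psi_{-1}=0 .
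$$
The numbers $c_N=\nu_N/2$ satisfy $c_{N+1}-c_N\ge c_N^2$, which is the inequality $\mathcal L(C)\ge C^2$ on these levels. Multiply by $c_N$ and sum over $N$; the series converge because $\|H\Psi\|<\infty$. We obtain
$$
\sum_Nc_N^2\|\Psi_N\|^2\le 2\operatorname{Re}\sum_Nc_N(\Psi_N,(S\Psi)_N),\qquad\text{hence}\qquad \|H\Psi\|\le4\|S\Psi\| .
$$
This estimate survives in the closure. But the number of emitted quanta has a Poisson distribution, so the resolvent of $U_t$, applied to $e_0$ and the vacuum, has components that decay only geometrically. It therefore cannot be approximated by such vectors in the graph norm. In §7 we shall see that incoming quanta do not remove this obstruction.

## §3. The boundary value problem in the Fock space

Let $\mathcal H$ and $\mathsf k$ be separable Hilbert spaces. Operators are identified with their tensor products with the identity. Fix a self-adjoint operator $\Lambda\ge I$ in $\mathcal H$, and equip $D=\operatorname{dom}\Lambda$ and $T=\operatorname{dom}\Lambda^{1/2}$ with the norms $\|\Lambda h\|$ and $\|h\|_T=\|\Lambda^{1/2}h\|$.

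A symmetric operator $C:D\to\mathcal H$ is $\Lambda$-bounded by the closed graph theorem. By interpolation, $C[h]=(h,Ch)$ extends to a bounded form on $T$. We use the trace theorem [12, Chap. 1]: if $h\in L_2(\mathcal I;D)$ and $h'\in L_2(\mathcal I;\mathcal H)$ on an interval $\mathcal I$, then $h$ is continuous in $T$ up to the endpoints, vanishes at infinite endpoints, and
$$
\frac d{dt}C[h]=2\operatorname{Re}(Ch,h'). \tag{3.1}
$$

We call the coefficients *admissible* if $H$ is symmetric, $W$ is an isometry of $\mathcal H\otimes\mathsf k$, and the maps
$$
H:D\to\mathcal H,\qquad L:D\to T\otimes\mathsf k,\qquad L^*:T\otimes\mathsf k\to\mathcal H,\qquad W:T\otimes\mathsf k\to T\otimes\mathsf k \tag{3.2}
$$
are everywhere defined and bounded. This is assumed unless stated otherwise. It covers bounded coefficients ($\Lambda=I$), the commuting coefficients of [5] ($\Lambda=I+|H|+L^*L$), and polynomials $H,L$ in finitely many creation and annihilation operators with $W=I$. Isometric $W$ already appear in [5, (4.12)–(4.13)].

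A vector of $\mathbf h=\mathcal H\otimes\Gamma$, where $\Gamma=\Gamma^S(L_2(\mathbb R;\mathsf k))$, is a square integrable function $\Psi(\sigma)\in\mathcal H\otimes\mathsf k^{\otimes\sigma}$ of a finite set $\sigma\subset\mathbb R$. The measure $d\sigma$ is the Lebesgue measure on each simplex $x_1<\dots<x_N$ and gives mass one to $\varnothing$. We write $|\cdot|$ for pointwise norms, $\Psi_N$ for the restriction to $\#\sigma=N$, and $J_t\Psi(\sigma)=\Psi(\sigma-t)$.

Let $m(\sigma)$ and $n(\sigma)$ be the numbers of negative (*incoming*) and positive (*outgoing*) points. Fixing them defines a *sector* $\Delta_{m,n}$. Each sector other than $\Delta_{0,0}$ is fibered into *segments*, the maximal pieces of the orbits $t\mapsto\sigma+t$ that lie in it. Let $\partial$ be the derivative along the segments, with $\partial\Psi(\varnothing)=0$, and put
$$
(a_\pm\Psi)(\sigma)=\lim_{t\downarrow0}\Psi\bigl((\sigma\cup\{0\})\pm t\bigr)\in\mathcal H\otimes\mathsf k\otimes\mathsf k^{\otimes\sigma}.
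$$
Thus $a_+\Psi$ and $a_-\Psi$ are the values at the beginnings and at the ends of the segments. In the coordinates $(\sigma,t)$ used here, the measure is $d\sigma\,dt$.

Set $\mathbf t=T\otimes\mathsf k\otimes\Gamma$. The Sobolev space $\mathcal W$ consists of the functions that are absolutely continuous on almost every segment and satisfy
$$
\|\Psi\|^2_{\mathcal W}=\|\Lambda\Psi\|^2+\|\partial\Psi\|^2+\|a_+\Psi\|_T^2+\|a_-\Psi\|_T^2<\infty .
$$
It is the orthogonal sum of its parts $\mathcal W_{m,n}$ supported in the sectors. Let $\mathcal W_{\rm loc}=\prod\mathcal W_{m,n}$. The operators
$$
S=-\partial-G-L^*Wa_-,\qquad B=a_+-Wa_--L
$$
are bounded from $\mathcal W$ to $\mathbf h$ and to $\mathbf t$, respectively, and they act sector by sector on $\mathcal W_{\rm loc}$. The boundary value problem (1.2) is
$$
\widehat H=-iS|_{\mathcal D},\qquad \mathcal D=\{\Psi\in\mathcal W:B\Psi=0\}.
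$$
For $\Lambda=I$ this is the domain of [6]. We also need two larger domains, defined by radiation conditions as $N\to\infty$:
$$
\begin{aligned}
\mathcal R_-&=\{\Psi\in\mathbf h\cap\mathcal W_{\rm loc}: B\Psi=0,\ S\Psi\in\mathbf h,\ \|(a_-\Psi)_N\|\to0\},\\
\mathcal R&=\{\Psi\in\mathcal R_-:\|(a_+\Psi)_N\|\to0\}.
\end{aligned}
$$
A superscript $(M)$ denotes the subspace of vectors supported in $\{m\le M\}$.

**Lemma 3.1.** *Let $f(\sigma)$ be a bounded real measurable function, absolutely continuous on the segments and with bounded $\partial f$. Put $f_\pm=a_\pm f$. Then*
$$
2\operatorname{Re}(f\Psi,S\Psi)=\int\bigl\{(\partial f)|\Psi|^2+(f_+-f)|a_+\Psi|^2+(f-f_-)|a_-\Psi|^2\bigr\}\,d\sigma \tag{3.3}
$$
*in each of the following cases:*

1) *$\Psi\in\mathcal W_{\rm loc}$, $B\Psi=0$, and $f$ is supported in finitely many sectors;*
2) *$\Psi\in\mathcal R$ and $f_-\le f\le f_+$.*

*Proof.* The boundary condition gives, pointwise,
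$$
|a_+\Psi|^2=|a_-\Psi|^2+2\operatorname{Re}(\Psi,G\Psi+L^*Wa_-\Psi).
$$
Hence $2\operatorname{Re}(\Psi,S\Psi)=-\partial|\Psi|^2+|a_-\Psi|^2-|a_+\Psi|^2$ pointwise. In case 1), multiply by $f$ and integrate by parts along the segments. In case 2), apply case 1) to $f1_{\{\#\sigma\le N\}}$. The additional terms are bounded by a multiple of $\|(a_+\Psi)_N\|^2+\|(a_-\Psi)_N\|^2$, which tends to zero. ∎

Taking $f=1_{\{\#\sigma\le N\}}$, we obtain
$$
2\operatorname{Re}(\Psi,S\Psi)=-\lim_{N\to\infty}\|(a_+\Psi)_N\|^2,\qquad\Psi\in\mathcal R_-. \tag{3.4}
$$
Thus $S$ is dissipative on $\mathcal R_-$ and skew-symmetric on $\mathcal R\supset\mathcal D$.

Let $d(\sigma)\le\infty$ be the distance from the origin to the negative points of $\sigma$. Every configuration with an outgoing point has a unique representation $(\sigma\cup\{0\})+s$ with $0<s<d(\sigma)$. For $\zeta\in\mathbf t$ and $\mu>0$, put
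$$
(E\zeta)\bigl((\sigma\cup\{0\})+s\bigr)=e^{-\mu s\Lambda}\zeta(\sigma),
$$
and let $E\zeta=0$ on $\{n=0\}$. Then
$$
a_+E=I,\qquad\partial E=-\mu\Lambda E,\qquad\|\Lambda E\zeta\|^2\le\frac{\|\zeta\|_T^2}{2\mu},\qquad\|a_-E\zeta\|_T\le\|\zeta\|_T. \tag{3.5}
$$

**Lemma 3.2.** *For every $M$, the operator $B$ has a bounded right inverse $P:\mathbf t^{(M)}\to\mathcal W^{(M)}$, and $\mathcal D^{(M)}$ is dense in $\mathbf h^{(M)}$. Every $h\in D$ equals $\Psi(\varnothing)$ for some $\Psi\in\mathcal D^{(0)}$.*

*Proof.* We have $BE=I-LE-Wa_-E$. For large $\mu$, the operator $LE$ has norm at most $1/2$ in $\mathbf t$ and preserves $m$. The operator $Wa_-E$ is bounded uniformly in $\mu$ and lowers $m$. Hence $BE$ has a uniformly bounded inverse on $\mathbf t^{(M)}$, and we put $P=E(BE)^{-1}$. If $\Phi\in\mathcal W^{(M)}$, then $\Phi-PB\Phi\in\mathcal D^{(M)}$. This vector has the same vacuum component as $\Phi$, and by (3.5) it tends to $\Phi$ in $\mathbf h$ as $\mu\to\infty$. ∎

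Since $G$ is accretive, the density of $(\lambda+G)D$ does not depend on $\lambda>0$. It means that $-\overline G$ generates a contraction semigroup.

**Lemma 3.3.** *If $(1+G)D$ is dense and $\lambda>0$, then $(\lambda+\partial+G)\{\Phi\in\mathcal W_{m,n}:a_+\Phi=0\}$ is dense in the part of $\mathbf h$ supported in $\Delta_{m,n}$.*

*Proof.* The shift along the segments with zero inflow is a contraction semigroup $\Theta_t$ on the corresponding part of $\Gamma$. Its generator is $-\partial$ on the space $\mathcal E$ of functions with $\varphi,\partial\varphi\in L_2$ and $a_+\varphi=0$. These satisfy $\|a_-\varphi\|^2\le2\|\varphi\|\,\|\partial\varphi\|$. The algebraic tensor product of $D$ and $\mathcal E$ therefore lies in $\mathcal W_{m,n}$, and it is a core for the generator of $e^{-t\overline G}\otimes\Theta_t$. ∎

Finally, suppose that $W$ is unitary and that $W^*$ also preserves $T\otimes\mathsf k$. We then call the coefficients *reversible*. The *reversed coefficients* $(-H,-W^*L,W^*)$ are admissible. The reflection $R\Psi(\sigma)=\Psi(-\sigma)$ interchanges $a_\pm$ and changes the sign of $\partial$. Marking the reversed objects by a tilde, we find $\widetilde BR=-RW^*B$ and, on $\ker B$,
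$$
\widetilde SR=R\bigl(\partial+iH-\tfrac12L^*L+L^*a_+\bigr)=-RS. \tag{3.6}
$$
Thus time reversal replaces $S$ by $-S$, both on $\mathcal D$ and on $\mathcal R$.

## §4. The stochastic equation and the radiation condition

For $s\in\mathbb R$, put $(a_s\Psi)(\sigma)=\Psi(\sigma\cup\{s\})$. A *solution* of (1.1) is a weakly continuous family of contractions $u(t)$, acting only on $\mathcal H$ and on the Fock factor over $[0,t]$, such that
$$
(\Phi,(u(t)-I)\Psi)=\int_0^t\bigl\{-(\Phi,u(s)(G\Psi+L^*Wa_s\Psi))+(a_s\Phi,u(s)(L\Psi+(W-I)a_s\Psi))\bigr\}ds. \tag{4.1}
$$
Here $\Phi=g\otimes\psi(w)$ and $\Psi=h\otimes\psi(v)$ are coherent vectors with $g\in\mathcal H$, $h\in D$, and $v,w\in C_c(\mathbb R;\mathsf k)$. Both sides are continuous in the norm $\|\Lambda(\widehat N+1)^{1/2}\Psi\|$, where $\widehat N$ is the number operator. Hence (4.1) extends to all finite-particle $\Psi\in D\otimes\Gamma$.

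A solution exists by the standard compactness argument (cf. [2]). Let $Q_j=1_{[1,j]}(\Lambda)$. For the bounded coefficients $(Q_jHQ_j,Q_jLQ_j,W)$, Eq. (1.1) has an isometric solution $u_j$ [1, 13]. These coefficients converge strongly as maps between the spaces in (3.2). Therefore the matrix elements of $u_j$ in (4.1) are equicontinuous, and a weak limit of a subsequence is a solution.

**Lemma 4.1.** *Let $u$ be any solution, $U_t=u(t)J_t$, and $\Phi=g\otimes\psi(w)$. For all $\Psi\in\mathcal W$,*
$$
(\Phi,U_t\Psi-\Psi)=\int_0^t\bigl\{(\Phi,U_sS\Psi)-(a_s\Phi,U_sB\Psi)\bigr\}ds. \tag{4.2}
$$

*Proof.* By continuity, we may assume that $\Psi=\Psi_N$. The function $(\Phi,U_t\Psi)$ and the integrand in (4.2) are continuous, so it suffices to compute the right derivative. The increment over $[t,t+\varepsilon]$ is
$$
(\Phi,(u(t+\varepsilon)-u(t))J_{t+\varepsilon}\Psi)+(\Phi,U_t(J_\varepsilon\Psi-\Psi)). \tag{4.3}
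$$

We have $a_sJ_{t+\varepsilon}\Psi=J_s\alpha_{t+\varepsilon-s}$, where $\alpha_r(\sigma)=\Psi((\sigma\cup\{0\})-r)$. Apply (3.1) with $C=\Lambda$ on all the segments of an orbit. Since each orbit passes through $N$ configurations containing the origin,
$$
\int\sup_r|\alpha_r(\sigma)|_T^2\,d\sigma\le N\bigl(\|a_+\Psi\|_T^2+2\|\Lambda\Psi\|\,\|\partial\Psi\|\bigr).
$$
By dominated convergence, $\alpha_r\to a_-\Psi$ in $\mathbf t$ as $r\downarrow0$. It follows from (4.1) that the first term of (4.3), divided by $\varepsilon$, tends to
$$
-(\Phi,U_t(G\Psi+L^*Wa_-\Psi))+(a_t\Phi,U_t(L\Psi+(W-I)a_-\Psi)).
$$

For the second term, put $\zeta=(a_+-a_-)\Psi$. Integration along an orbit gives
$$
(J_\varepsilon\Psi-\Psi)(\sigma)=-\int_0^\varepsilon(J_r\partial\Psi)(\sigma)\,dr-\sum_{r\in\sigma\cap(0,\varepsilon)}(J_r\zeta)(\sigma\setminus\{r\}).
$$
The inner product of $U_t^*\Phi$ with the sum is $\int_0^\varepsilon(a_rU_t^*\Phi,J_r\zeta)\,dr$. Since $u(t)$ does not act to the right of $t$, we have $a_rU_t^*\Phi=U_t^*a_{t+r}\Phi$ for $r>0$. Thus the second term of (4.3), divided by $\varepsilon$, tends to $-(\Phi,U_t\partial\Psi)-(a_t\Phi,U_t\zeta)$. The sum of the two limits is the integrand in (4.2). ∎

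Suppose now that $(1+G)D$ is dense. Let $\mathcal F$ be the set of $\Psi\in\mathbf h\cap\mathcal W_{\rm loc}$ with $B\Psi=0$ and $S\Psi\in\mathbf h$ that are supported in $\{m\le M\}$ for some $M$. For $\Psi\in\mathcal W^{(M)}_{\rm loc}\cap\ker B$ and $f=1_{\{j\le m\le M,\,n\le K\}}$, Lemma 3.1 gives
$$
2\operatorname{Re}(f\Psi,S\Psi)=-\|1_{\{m\ge j,\,n=K\}}a_+\Psi\|^2-\|1_{\{m=j-1,\,n\le K\}}a_-\Psi\|^2. \tag{4.4}
$$
Letting $K\to\infty$ for $j=1,\dots,M$, we see that $\|a_-\Psi\|<\infty$ on $\mathcal F$. Hence $\mathcal F\subset\mathcal R_-$.

We claim that $(1-S)\mathcal F$ is dense. Given $F\in\mathbf h^{(M)}$ and $\varepsilon>0$, we choose $\Psi_{m,n}\in\mathcal W_{m,n}$ for $m=M,M-1,\dots,0$ and, for each $m$, in the order $n=0,1,\dots$. We require that
$$
\begin{gathered}
a_+\Psi_{m,n}=Wa_-\Psi_{m+1,n-1}+L\Psi_{m,n-1}\qquad(n\ge1),\\
\|(1+\partial+G)\Psi_{m,n}+L^*Wa_-\Psi_{m+1,n}-F_{m,n}\|\le2^{-m-n-2}\varepsilon,
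\end{gathered}
$$
where $\Psi_{M+1,n}=0$. The first requirement is met by means of $E$, and the second by adding a vector from Lemma 3.3. Then $B\Psi=0$, and $F'=(1-S)\Psi$ satisfies $\|F'-F\|\le\varepsilon$. Equation (4.4) with $j=0$ gives $\|1_{\{n\le K\}}\Psi\|\le\|F'\|$ for all $K$. Thus $\Psi\in\mathcal F$, which proves the claim.

By (3.4) and the Lumer–Phillips theorem, the closure $\mathbf A$ of $S|_{\mathcal R_-}$ generates a contraction semigroup, and $\mathcal F$ is a core for $\mathbf A$.

For $\Psi\in\mathcal F$, apply (4.2) to $\Psi^K=1_{\{n\le K\}}\Psi$. We have $S\Psi^K=1_{\{n\le K\}}S\Psi$ and $B\Psi^K=-1_{\{n=K\}}a_+\Psi$. The latter vectors are mutually orthogonal and, by (4.4), bounded, so they tend weakly to zero. Hence
$$
U_t\Psi-\Psi=\int_0^tU_s\mathbf A\Psi\,ds
$$
on $\mathcal F$, and therefore on $\operatorname{dom}\mathbf A$. The Laplace transform of $U_t$ is thus the resolvent of $\mathbf A$, and $U_t=e^{t\mathbf A}$.

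If $u$ is isometric, then $\mathcal R_-=\mathcal R$ by (3.4). Conversely, if $\mathcal R$ is a core, then $\mathbf A$ is skew-symmetric and $u$ is isometric. Finally, a skew-adjoint operator has no proper dissipative extension. We have established the following result.

**Theorem 4.1.** *Let the coefficients be admissible and let $(1+G)D$ be dense. Then Eq. (1.1) has exactly one solution, and $u(t)J_t=e^{t\mathbf A}$, where $\mathbf A$ is the closure of $S|_{\mathcal R_-}$. The space $\mathcal R$ is a core for $\mathbf A$ if and only if $u$ is isometric. The symmetric operator $-iS|_{\mathcal R}$ is essentially self-adjoint if and only if $u$ is unitary.*

## §5. The Markov evolution equation and the Riccati inequality

We return to the Sobolev domain $\mathcal D$. For a symmetric $C:D\to\mathcal H$, the generator of the Markov evolution equation is defined as the form
$$
\mathcal L(C)[h]=C[Lh]-2\operatorname{Re}(Ch,Gh),\qquad h\in D.
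$$
It does not depend on $W$. For $\lambda\ge0$, a *solution* of the Riccati inequality
$$
\mathcal L(C)[h]\ge\|Ch\|^2+2\lambda C[h]\qquad\text{for all }h\in D \tag{5.1}
$$
will always mean a nonnegative operator $C:D\to\mathcal H$.

The boundary condition forces each component of a vector to be followed by a chain of further components. We construct a solution of (5.1) from the least possible error in such a chain.

Let $\mathcal K$ be an auxiliary separable Hilbert space. A *cascade* with initial value $\eta\in T\otimes\mathcal K$ is a sequence $\phi$ of functions $\phi_j\in L_2(\mathbb R_+^{j+1};D\otimes\mathsf k^{\otimes j}\otimes\mathcal K)$, $j\ge0$, such that
$$
\phi_0(0)=\eta,\qquad\phi_{j+1}(s_0,\dots,s_j,0)=L\phi_j(s_0,\dots,s_j),\qquad\sum_j\bigl(\|\Lambda\phi_j\|^2+\|\phi_j'\|^2\bigr)<\infty.
$$
The prime denotes the derivative in the last variable. For fixed $\lambda>0$, define the *cost*
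$$
c(\eta)=\inf\bigl\{\|\phi'+(G+\lambda)\phi\|^2:\phi\text{ is a cascade with initial value }\eta\bigr\}.
$$
For large $\mu$, the functions $\phi_j=e^{-\mu s_j\Lambda}L\cdots Le^{-\mu s_0\Lambda}\eta$ form a cascade, with $\phi_j'=-\mu\Lambda\phi_j$ and $\|\Lambda\phi_j\|\le2^{-j}\|\eta\|_T$. Hence $\sqrt c$ is a bounded seminorm on $T\otimes\mathcal K$.

The class of $\phi'+(G+\lambda)\phi$, modulo the closure of the set of such expressions with zero initial value, depends linearly on $\eta$, and $c(\eta)$ is its squared norm. For $\mathcal K=\mathbb C$, the cost is therefore a bounded nonnegative Hermitian form on $T$. We denote it by $c(\cdot,\cdot)$, and we write $c[\cdot]$ for its quadratic form and for the tensor extensions of the latter. Expansion in an orthonormal basis of $\mathcal K$ shows that in general
$$
c(\eta)\le c[\eta],\qquad\eta\in T\otimes\mathcal K. \tag{5.2}
$$

**Lemma 5.1.** *The form $c$ is the form of a solution of (5.1).*

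*Proof.* Take $h,g\in D$ and $t>0$, and put $h(s)=h+sg$. Let $\varphi$ be a cascade with initial value $h(t)$. Let $\chi$ be a cascade with initial value $Lh(\cdot)\in T\otimes\mathsf k\otimes L_2(0,t)$. They combine into a cascade with initial value $h$:
$$
\phi_j(s_0,\dots,s_j)=\begin{cases}
h(s_0),&s_0<t,\ j=0,\\
\chi_{j-1}(s_1,\dots,s_j)(s_0),&s_0<t,\ j\ge1,\\
\varphi_j(s_0-t,s_1,\dots,s_j),&s_0\ge t.
\end{cases}
$$
Taking the infimum over $\varphi$ and $\chi$ and using (5.2), we get
$$
c[h]\le\int_0^t\bigl\{\|g+(G+\lambda)h(s)\|^2+c[Lh(s)]\bigr\}ds+c[h+tg].
$$
Subtract $c[h]$, divide by $t$, and let $t\downarrow0$:
$$
0\le\|g+(G+\lambda)h\|^2+c[Lh]+2\operatorname{Re}c(h,g). \tag{5.3}
$$
This shows that $c(h,g)$ is bounded on $\{g\in D:\|g\|\le1\}$. Hence $c(h,g)=(Ch,g)$ for a nonnegative operator $C:D\to\mathcal H$, and (5.3) extends to all $g\in\mathcal H$. The choice $g=-(G+\lambda)h-Ch$ gives (5.1). ∎

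**Lemma 5.2.** *Suppose that, for some $\lambda>0$, inequality (5.1) has only the zero solution. Then $(1+G)D$ is dense, and $(\lambda-S)\mathcal D^{(M)}$ is dense in $\mathbf h^{(M)}$ for every $M$.*

*Proof.* If a unit vector were orthogonal to $(\lambda+1+G)D$, the projection $C$ onto it would satisfy $\mathcal L(C)\ge2(\lambda+1)C$, and hence (5.1). This proves the first assertion. By Lemma 5.1 and (5.2), all costs vanish.

Let $\Psi\in\mathbf h^{(M)}$ be orthogonal to $(\lambda-S)\mathcal D^{(M)}$. With $P$ from Lemma 3.2, the functional $\beta(\zeta)=(\Psi,(\lambda-S)P\zeta)$ is bounded on $\mathbf t^{(M)}$, and
$$
(\Psi,(\lambda-S)\Phi)=\beta(B\Phi),\qquad\Phi\in\mathcal W^{(M)}.
$$
We prove by induction on $m=0,\dots,M$ that $\Psi$ and $\beta$ vanish on the sectors with $m$ incoming points. If $\Phi\in\mathcal W$ is supported in these sectors, then $a_-\Phi$ has $m-1$ incoming points, or is zero when $m=0$. The induction hypothesis reduces the last identity to
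$$
(\Psi,(\lambda+\partial+G)\Phi)=\beta((a_+-L)\Phi). \tag{5.4}
$$

Let $\zeta\in\mathbf t$ be supported in $\Delta_{m,n}$. Regard it as an element of $T\otimes\mathcal K$, where $\mathcal K$ is the part of $\mathsf k\otimes\Gamma$ supported in $\Delta_{m,n}$, and let $\phi$ be a cascade with this initial value. A configuration $\tau\in\Delta_{m,n+1+j}$ has a unique representation
$$
\tau=(\sigma+y_0)\cup\{y_0,\dots,y_j\},\qquad\sigma\in\Delta_{m,n},\qquad d(\sigma)>y_0>\dots>y_j>0,
$$
and this change of variables preserves the measure. Put
$$
\Phi(\tau)=\phi_j(y_0-y_1,\dots,y_{j-1}-y_j,y_j)(\sigma),\qquad j\ge0,
$$
and let $\Phi=0$ elsewhere.

A translation of $\tau$ changes only the last argument of $\phi_j$. Hence $\partial\Phi$ is a restriction of $\phi'$, and the relations defining a cascade give $a_+\Phi=\zeta+L\Phi\in\mathbf t$. By (3.1),
$$
\|a_-\Phi\|_T^2\le\|a_+\Phi\|_T^2+2\|\Lambda\Phi\|\,\|\partial\Phi\|<\infty.
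$$
Thus $\Phi\in\mathcal W$, and (5.4) gives $|\beta(\zeta)|\le\|\Psi\|\,\|\phi'+(G+\lambda)\phi\|$. Since the cost is zero, $\beta(\zeta)=0$.

This holds for every $n$, so the right-hand side of (5.4) vanishes identically. Lemma 3.3 now gives $\Psi_{m,n}=0$ for all $n$, which completes the induction. ∎

**Lemma 5.3.** *If $(1-S)\mathcal D^{(0)}$ is dense in $\mathbf h^{(0)}$, then (5.1) with $\lambda=0$ has only the zero solution.*

*Proof.* Let $C$ be a solution. On $\mathcal D^{(0)}$ we have $a_-\Psi=0$ and $a_+\Psi=L\Psi$. By (3.1),
$$
2\operatorname{Re}(C\Psi,S\Psi)=\int\mathcal L(C)[\Psi(\sigma)]\,d\sigma\ge\|C\Psi\|^2. \tag{5.5}
$$
In particular, $\|C\Psi\|\le2\|S\Psi\|$. Let $S_0$ be the closure of $S|_{\mathcal D^{(0)}}$, and let $\overline C$ be the closure of $C$ in $\mathbf h^{(0)}$. Then $\operatorname{dom}S_0\subset\operatorname{dom}\overline C$, and both inequalities extend to $\operatorname{dom}S_0$.

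By assumption, $S_0$ generates a semigroup of isometries. Take a unit vector $\Psi\in\mathcal D^{(0)}$ and put $\Psi_t=e^{tS_0}\Psi$ and $y(t)=(\Psi_t,\overline C\Psi_t)$. The function $\overline C\Psi_t$ is continuous, and
$$
y(s)-y(t)=\operatorname{Re}(\overline C(\Psi_s+\Psi_t),\Psi_s-\Psi_t).
$$
Therefore
$$
y'=2\operatorname{Re}(\overline C\Psi_t,S_0\Psi_t)\ge\|\overline C\Psi_t\|^2\ge y^2.
$$
If $y(0)>0$, then $y$ blows up in finite time, which is impossible. Hence $C[\Psi(\varnothing)]=0$, and $C=0$ by Lemma 3.2. ∎

It remains to relate the vacuum problem in Lemma 5.3 to the full problem. Enlarge the multiplicity space to $\mathsf k'=\mathsf k\oplus\ell_2$, which does not change $\mathcal L$. Take $W'=I\otimes w$, where $w$ is an isometry of $\mathsf k'$ into $\ell_2$. Then $L^*W'=0$.

Let $\Pi$ be the projection onto the vectors that have no incoming quanta and whose outgoing quanta all lie in $\mathsf k$. It commutes with $\partial$ and $G$. The term $W'a_-\Psi$ has no component in $\mathsf k$. Hence, for $\Psi$ in the Sobolev domain of the enlarged problem, $\Pi\Psi\in\mathcal D^{(0)}$ and $\Pi S\Psi=S\Pi\Psi$. If $1-S$ has dense range in the enlarged problem, then $(1-S)\mathcal D^{(0)}$ is dense in $\mathbf h^{(0)}$.

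For a skew-symmetric operator, the density of the range of $\lambda-S$ does not depend on $\lambda>0$. In the notation of the theorem below, we have thus proved the implications (a)⇒(b)⇒(c)⇒(d)⇒(a) and (b)⇒(e)⇒(d). The remaining assertions follow from Theorem 4.1, the inclusion $\mathcal D\subset\mathcal R_-$, and (3.6).

**Theorem 5.1.** *For admissible coefficients, the following conditions are equivalent:*

(a) *the inequality $\mathcal L(C)\ge C^2$ has no nonzero nonnegative solution $C:D\to\mathcal H$;*

(b) *for some $\lambda>0$, inequality (5.1) has only the zero solution;*

(c) *$(1-S)\mathcal D^{(M)}$ is dense in $\mathbf h^{(M)}$ for every $M$;*

(d) *$(1-S)\mathcal D^{(0)}$ is dense in $\mathbf h^{(0)}$;*

(e) *for every separable $\mathsf k'\supset\mathsf k$ and every isometry $W'$ of $\mathcal H\otimes\mathsf k'$ such that $(H,L,W')$ is admissible, the closure of the corresponding operator $i\widehat H$ generates a contraction semigroup.*

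*Under these conditions, Eq. (1.1) has a unique solution $u$, this solution is isometric, and the closure of $i\widehat H$ is the generator of $u(t)J_t$. The operator $\widehat H$ is then essentially self-adjoint if and only if $u$ is unitary. This is the case if the coefficients are reversible and the reversed coefficients also satisfy* (a).

## §6. Two tests for the Riccati condition

We use the Heinz–Kato inequality [14]: if $X,Y\ge0$ are self-adjoint, $\|Q\|\le b$, $Q\operatorname{dom}Y\subset\operatorname{dom}X$, and $\|XQh\|\le b\|Yh\|$, then $\|X^sQh\|\le b\|Y^sh\|$ for $0\le s\le1$.

First suppose that, for some $\lambda>0$,
$$
\mathcal L(\Lambda)[h]\le2\lambda\|h\|_T^2,\qquad h\in D. \tag{6.1}
$$
This is the reference operator inequality of Chebotarev and Fagnola [4], and we include it for comparison with earlier work. Let $C\ne0$ solve (5.1), and let $\kappa>0$ be the least number with $C\le\kappa\Lambda$. For $s\ge\kappa$, the operator $Y_s=s\Lambda-C\ge0$ satisfies $\mathcal L(Y_s)\le2\lambda Y_s-C^2$. Discarding the term $Y_s[Lh]\ge0$, we get
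$$
\|Ch\|^2\le2\operatorname{Re}(Y_sh,(G+\lambda)h)\le\gamma\|Y_sh\|\,\|\Lambda h\|,
$$
with $\gamma$ independent of $s$. Since $\kappa\|\Lambda h\|\le\|Y_sh\|+\|Ch\|$, it follows that $\|Y_sh\|\ge\delta\|\Lambda h\|$ for some $\delta>0$ and all $s\ge\kappa$.

The map $Y_s:D\to\mathcal H$ is bijective for large $s$ and hence, by the method of continuity, for $s=\kappa$. Therefore $Y_\kappa$ is self-adjoint, and the Heinz–Kato inequality gives $Y_\kappa\ge\delta\Lambda$. This contradicts the choice of $\kappa$.

Next, let $H$ be self-adjoint, let $\Lambda=I+|H|$, and suppose that
$$
\|L\|\le b,\qquad\|\Lambda^{1/2}Lh\|\le b\|\Lambda^\theta h\|\quad(h\in\operatorname{dom}\Lambda^\theta) \tag{6.2}
$$
with $b>0$ and $0<\theta<1$. Let $C$ solve (5.1) with $\lambda>b^2$. Assume that $C\le\kappa\Lambda^s$ for some $0<s\le1$; this is true for $s=1$. Put $Z=\Lambda^{s\theta}$. The Heinz–Kato inequality gives $C[Lh]\le\kappa b^2\|Zh\|^2$. Along the path $h(t)=e^{-t(iH+b^2Z)}h_0$ with $h_0\in D$, we have
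$$
\begin{aligned}
-\frac d{dt}C[h]&=2\operatorname{Re}(Ch,Gh)+2\operatorname{Re}\bigl(Ch,(b^2Z-\tfrac12L^*L)h\bigr)\\
&\le C[Lh]-\|Ch\|^2+3b^2\|Ch\|\,\|Zh\|\le\bigl(\kappa b^2+\tfrac94b^4\bigr)\|Zh\|^2.
\end{aligned}
$$
Since $\int_0^\infty\|Zh\|^2dt=Z[h_0]/(2b^2)$, we obtain
$$
C\le\bigl(\tfrac12\kappa+\tfrac98b^2\bigr)\Lambda^{s\theta}.
$$
Iteration gives $C\le\frac94b^2I$.

Now take $h(t)=e^{-t(iH+\lambda)}h_0$. By (5.1),
$$
-\frac d{dt}C[h]\le C[Lh]-\operatorname{Re}(Ch,L^*Lh)\le2b^2\|C\|\,\|h\|^2.
$$
Integration yields $\|C\|\le b^2\|C\|/\lambda$, so $C=0$. If the coefficients are reversible, the reversed ones also satisfy (6.2), with another $b$. We arrive at the following statement.

**Theorem 6.1.** *The conditions of Theorem 5.1 hold for admissible coefficients in each of the following cases:*

1) *inequality (6.1) is satisfied;*
2) *$H$ is self-adjoint, $\Lambda=I+|H|$, and (6.2) is satisfied with $0<\theta<1$.*

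*In case 2), if the coefficients are reversible (for example, if $W=I$), then $\widehat H$ is essentially self-adjoint.*

For the commuting coefficients of [5] and the bounded coefficients of [6], we have $\mathcal L(\Lambda)=\widetilde{\mathcal L}(\Lambda)=0$. Both results therefore follow from case 1).

## §7. Unitary evolutions without essential self-adjointness

The argument of §2 ignores incoming quanta. The next lemma takes them into account: no vector satisfying the boundary condition can decay too fast in the particle number.

**Lemma 7.1.** *Let $\Psi\in\mathcal R$, $\|\Psi\|\le1$, and $\|S\Psi\|\le1$. Put $t_N=\|1_{\{\#\sigma\ge N\}}\Psi\|$. Then*
$$
\|L\Psi_N\|^2\le8(N+1). \tag{7.1}
$$
*If, moreover, $\|Lh\|\ge\|h\|$ on $D$, then*
$$
t_N^2\le17(N+1)\,t_{N+1}. \tag{7.2}
$$

*Proof.* We apply case 2) of Lemma 3.1 to three functions $f$. Each estimate has a mirror image, with incoming and outgoing points interchanged, obtained from the function $-f(-\sigma)$.

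For $f=1_{\{n(\sigma)>n\}}$ we have $f_-=f$ and $f_+-f=1_{\{n(\sigma)=n\}}$. Hence $\|1_{\{n(\sigma)=n\}}a_+\Psi\|^2\le2$. Summation over $n\le N$, together with the mirror estimate, gives $\|(a_\pm\Psi)_N\|^2\le2(N+1)$. The boundary condition now implies (7.1).

If $n(\sigma)>n$, let $y>0$ be the $(n+1)$th largest point of $\sigma$. Take $f=\min(y,\varepsilon)$ on this set and $f=0$ elsewhere. Then $f_\pm=f$, and so $\|1_{\{n(\sigma)>n,\ y<\varepsilon\}}\Psi\|^2\le2\varepsilon$. Let $X$ be the set of configurations with no points in $(-\varepsilon,\varepsilon)$. Summing over $n<N$ and adding the mirror estimate, we get
$$
\|(1-1_X)\Psi_N\|^2\le4N\varepsilon. \tag{7.3}
$$

Now fix $m,n$ with $m+n=N$, and let $z$ be the $m$th smallest point of $\sigma$. Put
$$
f=\max(1-y/\varepsilon,0)\quad\text{if } n(\sigma)>n,\ m(\sigma)\ge m,\ y-z>\varepsilon,
$$
and $f=0$ otherwise. The last condition is omitted for $m=0$. The difference $y-z$ is constant on the segments, so $|\partial f|\le1/\varepsilon$. Both $f$ and $\partial f$ vanish for $\#\sigma\le N$.

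We have $f_-=f$. Indeed, an added incoming point at the origin matters only if it becomes $z$, and then $y-z>\varepsilon$ forces $f_-=0$. Further, $f_+=f$ unless $n(\sigma)=n$. In that case $f=0\le f_+$, and $f_+=1$ almost everywhere on $\Delta_{m,n}\cap X$. Writing $t=t_{N+1}$, we obtain from (3.3)
$$
\|1_{\Delta_{m,n}\cap X}\,a_+\Psi\|^2\le2t+t^2/\varepsilon.
$$
The same bound holds for $a_-\Psi$. Hence $\|1_XL\Psi_N\|^2\le4(N+1)(2t+t^2/\varepsilon)$. Combine this with (7.3) and let $\varepsilon\downarrow t$. This gives $\|\Psi_N\|^2\le16(N+1)t$, and (7.2) follows because $t\le1$. ∎

Let $\mathcal H=\ell_2(\mathbb Z)$, $\mathsf k=\mathbb C$, $W=I$, $\Lambda=I+H$, and
$$
Le_q=\ell_qe_{q+1},\qquad He_q=\nu_qe_q,\qquad Ge_q=g_qe_q,\qquad g_q=i\nu_q+\tfrac12\ell_q^2.
$$
We consider two families of coefficients.

**(I)** Let $\ell_q=1$ and $\nu_q=\exp(\rho^q)$, where $\rho>1$. Then (6.2) holds with $\theta=\rho/2$, and the coefficients are admissible for $\rho\le2$. For $\rho>2$, the definitions of $\mathcal D$ and $\mathcal R$ and the proofs of Lemmas 3.1 and 7.1 remain valid, because $L$ is bounded.

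**(II)** Choose integers $r_1\ge2$ and $r_{k+1}\ge r_k^4$, and put $q_k=r_k-1$. For $q\ge0$, let $\nu_q=(q+1)^6$ and $\ell_q=(q+1)^3$, except that $\ell_{q_k}=1$. For $q<0$, let $\nu_q=\ell_q=1$. These coefficients are admissible.

Let $\mathbf h_j$ be the subspace of vectors whose $N$-particle component lies on the level $q=N+j$ for every $N$. The projections onto the $\mathbf h_j$ preserve $\mathcal D$, $\mathcal R$, and $\mathcal R_-$, and they commute with $S$.

*Unitarity.* In the admissible cases $(1+G)D$ is dense, since $G$ is diagonal. For $\Psi\in\mathcal R_-\cap\mathbf h_j$ and the infinitely many $N$ with $\ell_{N+j}=1$, we have
$$
\|(a_+\Psi)_N\|\le\|(a_-\Psi)_N\|+\|\Psi_N\|\to0.
$$
By (3.4), $\mathbf A$ is skew-symmetric and $(1-S)\mathcal R$ is dense. The same argument applies to the reversed coefficients $(-H,-L,I)$, so $(1+S)\mathcal R$ is also dense. By Theorem 4.1, $u$ is unitary.

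*A slowly decaying vector.* Fix $j\ge0$. For $\sigma=\{y_1>\dots>y_N>0\}$, with $y_{N+1}=0$, put
$$
\Xi(\sigma)=e_{N+j}\prod_{i=1}^N\ell_{j+i-1}\exp\bigl\{-(\tfrac12+g_{j+i})(y_i-y_{i+1})\bigr\},
$$
and let $\Xi=0$ on the configurations with incoming points. Then $B\Xi=0$, and $(S\Xi)_N=\frac12\Xi_N$ for $N\ge1$. Moreover,
$$
b_N:=\|(a_+\Xi)_N\|^2=\ell_{j+N}^2\|\Xi_N\|^2=\ell_j^2\prod_{i=1}^N\frac{\ell_{j+i}^2}{1+\ell_{j+i}^2}\to0,
$$
and $\|\Xi_N\|^2=b_{N-1}-b_N$ for $N\ge1$. Thus $\Xi\in\mathcal R\cap\mathbf h_j$. In case (I), $\|\Xi_N\|^2=2^{-N}$. In case (II), the squared norm of $\Xi$ on the level $q_k\ge j$ is at least a positive constant times $2^{-k}$.

*Decay in case* (I). Let $\Psi\in\mathcal D\cap\mathbf h_j$, $j\in\mathbb Z$, be normalized as in Lemma 7.1. By (7.2), the numbers $w_N=t_N/(17(N+2))$ satisfy $w_N^2\le w_{N+1}$. Also, $t_M\le\|H\Psi\|\exp(-\rho^{M+j})$. Hence
$$
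w_N\le\liminf_{M\to\infty}t_M^{\,2^{N-M}}\le\lim_{M\to\infty}\exp\bigl(-\rho^{M+j}2^{N-M}\bigr).
$$
For $\rho>2$ this gives $\Psi=0$. For $\rho=2$ it gives
$$
t_N\le17(N+2)\exp(-2^{N+j}). \tag{7.4}
$$

*Decay in case* (II). Let $j\ge0$, and let $\Psi\in\mathcal R\cap\mathbf h_j$ be normalized in the same way. For $q_k\ge j$, denote by $\tau_k$ the norm of the part of $\Psi$ on the levels $q\ge q_k$. By (7.1), the levels above $q_k$ that do not belong to the sequence $(q_i)$ contribute at most
$$
\sum_{q>q_k}8(q+1)^{-5}\le2r_k^{-4}
$$
to the squared norm. Therefore (7.2) yields
$$
\tau_k^2\le17r_k\bigl(\sqrt2\,r_k^{-2}+\tau_{k+1}\bigr).
$$
If $\tau_{k+1}\le20r_k^{-2}$, then $\tau_k\le20r_k^{-1/2}\le20r_{k-1}^{-2}$. By backward induction,
$$
\tau_{k+1}=o(r_k^{-2})\quad\Longrightarrow\quad\tau_k\le20r_k^{-1/2}\ \text{ whenever } q_k\ge j. \tag{7.5}
$$
For $\Psi\in\mathcal D$ the premise holds, since $\tau_{k+1}\le\|H\Psi\|r_{k+1}^{-6}$.

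*Deficiency indices.* The bounds in (7.4) and (7.5) depend only on the graph norm, so they pass to the closure of $\widehat H$. No nonzero multiple of $\Xi$ satisfies them; in case (II) this is because $r_k\ge2^{4^{k-1}}$. Thus, in each $\mathbf h_j$ with $j\ge0$, the closure of $\widehat H$ has the proper symmetric extension $-i\mathbf A$, and both of its deficiency indices are nonzero. Summing over $j$, we obtain the indices $(\infty,\infty)$.

*Rates.* Given positive numbers $\delta_N\to0$, choose the $r_k$ in (II) so that also $\delta_{q_{k+1}}\le r_k^{-3}$. Let $\Psi\in\mathcal R\cap\mathbf h_0$ be normalized and satisfy $\|(a_\pm\Psi)_N\|=O(\delta_N)$. The boundary condition gives $\|\Psi_{q_{k+1}}\|=O(r_k^{-3})$. Hence
$$
\tau_{k+1}^2\le2r_{k+1}^{-4}+O(r_k^{-6}),
$$
and (7.5) applies. Again, $\Xi$ is not a graph limit of such vectors.

*Dependence on $W$.* Keep $H$ and $L$ as in (II), but take $We_q=e_{q+1}$. The coefficients are reversible, and the reversed coupling $-W^*L$ is diagonal. Hence $\widetilde{\mathcal L}(\Lambda)=0$, and $(1+S)\mathcal D$ is dense by Theorem 6.1 and (3.6).

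The conserved quantity is now $q-n(\sigma)$. Let $\Psi\in\mathcal F$ have $q-n(\sigma)=j$. Since $\|a_-\Psi\|<\infty$, along the sequence $K=q_k-j$ we have
$$
\|1_{\{n=K\}}a_+\Psi\|\le\|1_{\{n=K\}}a_-\Psi\|+\|1_{\{n=K\}}\Psi\|\to0.
$$
By (4.4), $\mathbf A$ is skew-symmetric. It extends the closure of $S|_{\mathcal D}$, which is maximal skew-symmetric, so the two operators coincide. Therefore $(1-S)\mathcal D$ is dense as well.

Together with Theorem 6.1, these computations prove the last result.

**Theorem 7.1.**

1) *For the coefficients* (I)*, the operator $\widehat H$ is essentially self-adjoint if $\rho<2$. If $\rho=2$, it is densely defined and has deficiency indices $(\infty,\infty)$, although Eq. (1.1) has a unique solution and this solution is unitary. If $\rho>2$, then $\mathcal D=\{0\}$. In particular, the restriction $\theta<1$ in Theorem 6.1 is sharp, and admissibility cannot be omitted from Lemma 3.2.*

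2) *For the polynomially bounded coefficients* (II) *with $W=I$, the unique solution of (1.1) is unitary, whereas $\widehat H$ is densely defined and has deficiency indices $(\infty,\infty)$.*

3) *For every positive sequence $\delta_N\to0$, there are coefficients* (II) *for which the vectors $\Psi\in\mathcal R$ with $\|(a_\pm\Psi)_N\|=O(\delta_N)$ do not form a core for $\mathbf A$. Thus no rate can be prescribed in the radiation condition defining $\mathcal R$.*

4) *For $H$ and $L$ as in* (II) *and $We_q=e_{q+1}$, the operator $\widehat H$ is essentially self-adjoint. Thus, for an individual unitary $W$, essential self-adjointness is not determined by the Markov evolution equation.*
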